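\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^s}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Recovery of a rough string from finitely many spectral data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the density of a vibrating string is fixed by its first $N$ eigenvalues and norming constants. The density is only supposed to be H\"older continuous of order $s\in(0,1]$, so that the usual reduction to a Schr\"odinger operator is not available. We prove that the worst case uniform error on an interior interval has exact order $N^{-s}$ if $s\geq 1/2$, and $N^{-2s(1+s)/3}$ if $s\leq 1/2$, with no logarithmic loss. Thus $N$ modes are as informative as $N$ point values of the density if and only if $s\geq 1/2$. The lower bound remains valid when all the eigenvalues are known.
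\end{abstract}

\section{Introduction}

The identification of a medium from its free oscillations is a basic problem in structural mechanics, acoustics and seismology. Its simplest model is the string
\begin{equation}\label{string}
-u''=z^2\rho(x)u,\qquad u(0)=u(1)=0,
\end{equation}
with an unknown positive density $\rho$. Let $0<z_1<z_2<\dots$ be the eigenfrequencies, and let $u_j$ be real eigenfunctions with $\int_0^1\rho u_j^2=1$. The \emph{norming constants} are $\nu_j=u_j'(0)^2$. By Krein's theory (see Dym and McKean \cite{DM}), the whole sequence $(z_j,\nu_j)_{j\geq1}$ determines $\rho$. An experiment only gives
\begin{equation}\label{data}
(z_j,\nu_j),\qquad j=1,\dots,N,
\end{equation}
and one wants to know how far apart two densities with the same data \eqref{data} can be.

The classical approach applies the Liouville transformation and works with a Schr\"odinger potential. The effect of truncating the spectral data was estimated in this setting by Marchenko and Maslov \cite{MM}, and later by Marletta and Weikard \cite{MW}. Savchuk and Shkalikov \cite{SS1,SS2} obtained uniform stability, and rates for finite data, in a scale of Sobolev spaces which contains distributional potentials. Hryniv \cite{Hr} proved uniform stability at the bottom of this scale. In terms of the string, these results require at least $\log\rho\in H^1$. The work on the impedance form of the equation by Andersson \cite{An} and by Coleman and McLaughlin \cite{CM} also relies on a first derivative of the coefficient.

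There is a reason for this restriction. Such methods treat the eigenfunctions as perturbations of sines, whereas Castro and Zuazua \cite{CZ} showed that the eigenfunctions of a H\"older continuous string can be exponentially concentrated. For these strings, compactness and Krein's theorem show that the error tends to zero with $N$. To our knowledge, its order has remained unknown. Linearization at a constant density suggests $N^{-s}$ for densities of class $C^s$, since $N$ modes then carry about $N$ Fourier coefficients of $\rho$.

In this paper we find the exact order for every $s\in(0,1]$. The linear prediction is right for $s\geq1/2$ and wrong for $s<1/2$. Our starting point is the comparison matrix of the method of spectral mappings (Yurko \cite{Yu}; see also Bennewitz \cite{Be}). The main new step is a bound for this matrix on the real axis, which allows a reflection argument and an iteration over frequency scales. The lower bound combines a finite rank Gelfand--Levitan transformation \cite{GL} with the dispersion of long waves in a periodic medium, studied by Santosa and Symes \cite{SaSy}.

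\section{Comparison of two strings}

\subsection{The first order system}

With $Y=(u,u'/z)^T$, the differential equation in \eqref{string} becomes
\begin{equation}\label{system}
Y'=zJHY,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad H=\begin{pmatrix}\rho&0\\0&1\end{pmatrix}.
\end{equation}
We denote by $T(x,z)$ the fundamental matrix with $T(0,z)=\mathrm{Id}$, and we put
\[
c=\sqrt\rho,\qquad \tau(x)=\int_0^xc,\qquad \mu(x)=\int_0^x\rho .
\]
Let $W(Y,Z)=Y^TJZ=\det[Y,Z]$. If $Y$ and $Z$ solve \eqref{system} with parameters $z$ and $t$, then
\begin{equation}\label{wronskian}
W(Y,Z)'=(z-t)\,Y^THZ .
\end{equation}
Let $\Phi(x,z)$ be the solution with $\Phi(0,z)=(0,1)^T$. Its components $\Phi_1$ and $\Phi_2$ are respectively odd and even in $z$. The zeros of $\Phi_1(1,\cdot)$ are the numbers $z_j$, $j\in\mathbb Z$, where $z_0=0$ and $z_{-j}=-z_j$. By \eqref{wronskian}, the functions $\Phi(\cdot,z_j)$ are orthogonal for the product $\int_0^1Y^THZ$. Their squared norms are
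\[
\alpha_0=1,\qquad \alpha_{\pm j}=2z_j^2/\nu_j\quad(j\geq1).
\]
Let $\Psi(x,z)$ be the solution with $\Psi_1(1,z)=0$ and $W(\Psi,\Phi)=1$. Then $\Psi(0,z)=(1,m(z))^T$, where the Weyl function $m$ is odd and meromorphic, and $\Psi-m\Phi$ is entire in $z$. Integrating \eqref{wronskian} gives $(z-z_j)\int_0^1\Psi(\cdot,z)^TH\Phi(\cdot,z_j)=-1$. Hence the poles of $m$ are the $z_j$, they are simple, and their residues are $-1/\alpha_j$.

Applied to $Y$ and $\overline Y$, identity \eqref{wronskian} reads $(\Im Y_2\overline{Y_1})'=-\Im z\;\overline Y^THY$. Therefore
\begin{equation}\label{signs}
\Im(\Phi_2\overline{\Phi_1})<0<\Im(\Psi_2\overline{\Psi_1})\qquad(0<x<1,\ \Im z>0).
\end{equation}
In particular $E=\Phi_1+i\Phi_2$ satisfies $|\Phi|\leq|E|\leq\sqrt2\,|\Phi|$ for $\Im z\geq0$, and has no zero there.

\subsection{The comparison matrix}

Let $\wt\rho$ be a second density. The objects attached to it carry a tilde. For two points $\xi,x\in(0,1)$, let $P(z)=P(\xi,x;z)$ be the matrix which maps $\Phi(x,z)$ to $\wt\Phi(\xi,z)$ and $\Psi(x,z)$ to $\wt\Psi(\xi,z)$. Explicitly,
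\begin{equation}\label{P}
P(z)v=W\big(\Psi(x,z),v\big)\,\wt\Phi(\xi,z)+W\big(v,\Phi(x,z)\big)\,\wt\Psi(\xi,z).
\end{equation}

\begin{proposition}\label{holo}
Suppose that $\rho$ and $\wt\rho$ have the same data \eqref{data}. Then $P$ is holomorphic near the disc $|z|\leq z_N$, $\det P=1$, $P(\bar z)=\overline{P(z)}$, and
\begin{equation}\label{taylor}
P(0)=\mathrm{Id},\qquad P'(0)=\begin{pmatrix}0&\xi-x\\ \mu(x)-\wt\mu(\xi)+\kappa&0\end{pmatrix},
\end{equation}
where $\kappa$ depends neither on $x$ nor on $\xi$.
\end{proposition}

\begin{proof}
We have
\[
P=\wt T(\xi,z)\begin{pmatrix}1&0\\ \wt m-m&1\end{pmatrix}T(x,z)^{-1},\qquad
T(x,z)=\mathrm{Id}+z\begin{pmatrix}0&x\\-\mu(x)&0\end{pmatrix}+O(z^2).
\]
The function $\wt m-m$ is odd, and its poles in $|z|\leq z_N$ cancel. Take $\kappa=(\wt m-m)'(0)$.
\end{proof}

We shall control $P$ through the function
\[
h(z)=h(\xi,x;z)=\log|\wt E(\xi,z)|-\log|E(x,z)|.
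\]
It is harmonic near the closed upper half plane, and $h(-\bar z)=h(z)$.

\section{Features of the density and rates of recovery}

\subsection{H\"older classes}

Fix $s\in(0,1]$ and $M>1$. Let $\Hs(M)$ be the set of functions $\rho:[0,1]\to[1/M,M]$ such that $|\rho(x)-\rho(x')|\leq M|x-x'|^s$ for all $x,x'$. No smallness is imposed on $M$. By the min-max principle,
\[
\pi j/\sqrt M\leq z_j\leq\pi j\sqrt M .
\]
We also fix $a\in(0,1/2)$ and measure the error on $I=[a,1-a]$. The rates are expressed through the \emph{resolution level}
\[
r_N=\begin{cases}N&\text{if }1/2\leq s\leq1,\\ N^{(2+2s)/3}&\text{if }0<s\leq1/2.\end{cases}
\]
The symbols $\lesssim$, $\gtrsim$, $\asymp$, $O(\cdot)$ and $C$ refer to constants which depend only on $s$, $M$ and $a$.

\subsection{Upper and lower bounds}

\begin{theorem}\label{upper}
Let $N\geq1$. If $\rho,\wt\rho\in\Hs(M)$ have the same data \eqref{data}, then
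\[
\sup_{x\in I}|\rho(x)-\wt\rho(x)|\lesssim r_N^{-s},\qquad
\sup_{x,x'\in I}\Big|\int_x^{x'}(\rho-\wt\rho)\Big|\lesssim r_N^{-1-s}.
\]
\end{theorem}

Neither bound can be improved, even if the whole spectrum is given.

\begin{theorem}\label{lower}
For every $N\geq1$ there exist $\rho,\wt\rho\in\Hs(M)$ such that $\wt z_j=z_j$ for all $j$, $\wt\nu_j=\nu_j$ for $j\leq N$, and
\[
\sup_{x\in I}|\rho(x)-\wt\rho(x)|\gtrsim r_N^{-s},\qquad
\sup_{x,x'\in I}\Big|\int_x^{x'}(\rho-\wt\rho)\Big|\gtrsim r_N^{-1-s}.
\]
\end{theorem}

The two theorems give the minimax error of recovery:
\[
\inf_{\mathcal A}\ \sup_{\rho\in\Hs(M)}\big\|\mathcal A\big((z_j,\nu_j)_{j\leq N}\big)-\rho\big\|_{L^\infty(I)}\asymp N^{-\min\{s,\ 2s(1+s)/3\}},
\]
where $\mathcal A$ runs over all maps from data to functions. Any choice of an element of $\Hs(M)$ which fits the data attains this order. For comparison, $N$ equispaced values of $\rho$ give the error $N^{-s}$ for every $s\leq1$. Our statements concern exact data, and we make no claim about the error at the endpoints.

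\begin{remark}
The threshold has the following heuristic explanation. An oscillation of $\rho$ of wavelength $1/N$ and amplitude $N^{-s}$ hardly reflects a wave of frequency $z\ll N$, but it adds to its phase a term of order $z^3N^{-2-2s}$. The data record the total added phase, and not the place where it was acquired. If $s<1/2$, this phase is already of order one at $z=r_N\ll N$, and it blurs the details of size $1/r_N$.
\end{remark}

\section{Proofs}

We write $y=\Im z$ and $D_R=\{|z|\leq R,\ y\geq0\}$. Estimates for $y<0$ follow from those for $y>0$ by conjugation. In both theorems we may suppose that $N$ is large: for bounded $N$ the upper bound is trivial, and a pair constructed for a larger $N$ gives the lower bound.

\subsection{Proof of Theorem \ref{upper}}

\subsubsection{Preliminary lemmas}

Put $a'=a/(4M)$ and $I'=[a',1-a']$. Lemmas \ref{wkb} and \ref{green} concern a single density in $\Hs(M)$. The first one regularizes the coefficient at the scale of the wavelength, an idea of Colombini, De Giorgi and Spagnolo \cite{CDS}. The three lemmas after them concern the function $h$.

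\begin{lemma}\label{wkb}
Let $R\geq1$, $z\in D_R$ and $x,x'\in[0,1]$. Then
\begin{align}
\log|\Phi(x',z)|-\log|\Phi(x,z)|&=y\,(\tau(x')-\tau(x))+O(1+R^{1-s}|x'-x|).\label{growth}
\end{align}
If $y>0$, the same holds for $\Psi$ with $-y$ in place of $y$. If $y=0$, it holds for every nonzero solution. Moreover, for $y>0$,
\begin{equation}\label{second}
\log|\Phi(x,z)|=y\,\tau(x)+O(1+R^{2-2s}/y),
\end{equation}
and for $y>0$, $x\in I'$ and $e=(1,ic(x))^T$,
\begin{equation}\label{direction}
|W(\bar e,\Phi(x,z))|\lesssim\frac{R^{1-s}}{y}|\Phi(x,z)|,\qquad
|W(e,\Psi(x,z))|\lesssim\frac{R^{1-s}}{y}|\Psi(x,z)|.
\end{equation}
Finally, $z_N\tau(1)=\pi N+O(N^{1-s})$.
\end{lemma}

\begin{proof}
Mollifying $c$, we get a smooth function $c_R$ with values in $[M^{-1/2},M^{1/2}]$, such that $|c_R-c|\lesssim R^{-s}$ and $|c_R'|\lesssim R^{1-s}$. For a solution $Y$, put $v_\pm=c_R^{1/2}Y_1\mp ic_R^{-1/2}Y_2$. Then
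\[
v_\pm'=\pm izc^*v_\pm+b_\pm v_\mp,\qquad
c^*=\frac12\Big(c_R+\frac{\rho}{c_R}\Big),\qquad
b_\pm=\frac{c_R'}{2c_R}\pm\frac{iz}2\Big(\frac\rho{c_R}-c_R\Big).
\]
Here $|b_\pm|\lesssim R^{1-s}$ and $0\leq c^*-c=(c_R-c)^2/(2c_R)\lesssim R^{-2s}$. For $y=0$, Gronwall's lemma gives \eqref{growth} for every solution.

Let $y>0$ and $Y=\Phi$. By \eqref{signs}, $|v_-|^2-|v_+|^2=-4\Im(\Phi_2\overline{\Phi_1})\geq0$. Thus $|v_-|\asymp|\Phi|$, and $\chi=v_+/v_-$ satisfies $|\chi|\leq1$. We have
\[
(\log|v_-|)'=yc^*+\Re(b_-\chi),\qquad \chi'=2izc^*\chi+b_+-b_-\chi^2 .
\]
The first equation gives \eqref{growth}. The second gives, by Duhamel's formula,
\[
|\chi(x)|\leq e^{-2yx/\sqrt M}+CR^{1-s}/y .
\]
Inserting this in the first equation proves \eqref{second}, since $yR^{-2s}\leq R^{2-2s}/y$. On $I'$ we get $|\chi|\lesssim R^{1-s}/y$. This is the first part of \eqref{direction}, because $|W(\bar e,\Phi)|\lesssim|v_+|+R^{-s}|\Phi|$. The statements on $\Psi$ follow by the reflection $x\mapsto1-x$, $Y_2\mapsto-Y_2$.

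For the last claim take $z=R=z_N$ and $Y=\Phi$. Then $|v_+|=|v_-|$, so $(\arg v_+)'=zc+O(R^{1-s})$. The zeros of $\Phi_1$ are those of $\Re v_+$, and at each of them $(\arg v_+)'=zc_R>0$. Since $u_N$ has $N-1$ interior zeros, $\arg v_+$ increases by $\pi N$ on $[0,1]$.
\end{proof}

\begin{lemma}\label{green}
For $R\geq1$ and $x\in[0,1]$,
\begin{equation}\label{weyl}
\sum_{|z_j|\leq R}\alpha_j^{-1}|\Phi(x,z_j)|^2\lesssim R .
\end{equation}
There is a constant $R_*\geq1$ such that, for $R\geq R_*$, $|z|\leq R$, $y\neq0$ and $x\in I'$,
\begin{equation}\label{product}
|\Phi(x,z)|\,|\Psi(x,z)|\lesssim R/|y| .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\sum_{|z_j|\leq R}t_j\alpha_j^{-1/2}\Phi(\cdot,z_j)$ with $\sum t_j^2=1$. Orthogonality and \eqref{system} give $\|Y\|_{L^2}\lesssim1$ and $\|Y'\|_{L^2}\lesssim R$. Hence $|Y(x)|^2\lesssim R$. Maximizing each component over $(t_j)$ proves \eqref{weyl}.

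By \eqref{signs}, $w_+=\Psi_2/\Psi_1$ and $w_-=-\Phi_2/\Phi_1$ map the upper half plane to itself. By \eqref{direction}, $w_\pm(iR)=ic(x)+O(R^{-s})$ for large $R$. The hyperbolic distance satisfies
\[
\cosh\operatorname{dist}(z,iR)\leq R/y\quad(z\in D_R),\qquad \cosh\operatorname{dist}(w,i)=\frac{1+|w|^2}{2\Im w}.
\]
The Schwarz--Pick lemma therefore gives $\Im w_\pm\gtrsim(y/R)(1+|w_\pm|^2)$. It follows that
\[
1=|\Phi_1\Psi_1|\,|w_++w_-|\geq2|\Phi_1\Psi_1|\sqrt{\Im w_+\Im w_-}\gtrsim\frac yR|\Phi||\Psi| .\qedhere
\]
\end{proof}

From now on $\rho,\wt\rho\in\Hs(M)$ have the same data, $x\in I$ is fixed, and $\Omega=\pi N/\sqrt M\leq z_N$. Let $\xi\in I'$ and $R_*\leq R\leq\Omega$. We have $P\Phi=\wt\Phi$ and $\|P^{-1}\|=\|P\|\geq1$. Together with \eqref{P} and \eqref{product}, this gives
\begin{equation}\label{Ph}
|h(z)|\leq1+\log\|P(z)\|,\qquad\|P(z)\|\lesssim\frac Ry\,e^{|h(z)|}\qquad(z\in D_R).
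\end{equation}
We shall remove factors $R/|y|$ by means of the identity
\begin{equation}\label{circle}
|1-z^2/R^2|=2|y|/R\qquad(|z|=R).
\end{equation}

\begin{lemma}\label{start}
There is $\xi_0\in[3a',1-3a']$ such that $|h(\xi_0,x;z)|\lesssim1+\Omega^{1-2s}$ on $D_{\Omega/2}$.
\end{lemma}

\begin{proof}
The last claim of Lemma \ref{wkb} gives $\wt\tau(1)=\tau(1)+O(N^{-s})$. Hence the equation $\wt\tau(\xi_0)=\tau(x)$ has a solution in $[3a',1-3a']$. By \eqref{second} and \eqref{Ph}, the continuous subharmonic function $f=\log\|P\|$ satisfies
\[
0\leq f(z)\leq A\Omega/|y|\quad(|z|\leq\Omega),\qquad A=C(1+\Omega^{1-2s}).
\]
We conclude by an argument which goes back to Domar \cite{Do}. Let $z_*$ be a point of the open disc which maximizes $(\Omega-|z|)f(z)$, and put $d=\Omega-|z_*|$. On the disc of centre $z_*$ and radius $d/2$ we have $f\leq2f(z_*)$. The strip $|y|\leq d/16$ covers less than a quarter of this disc. The mean value inequality gives
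\[
f(z_*)\leq\tfrac12f(z_*)+16A\Omega/d .
\]
Thus $(\Omega-|z|)f(z)\leq32A\Omega$ everywhere, and $f\leq64A$ for $|z|\leq\Omega/2$. Now apply \eqref{Ph}.
\end{proof}

The next lemma is the main step. It shows that $h$ is much smaller on the real axis than its maximum on a half disc.

\begin{lemma}\label{key}
Let $\xi\in I'$, $R_*\leq R\leq\Omega$ and $1\leq B\leq aR/(8\sqrt M)$. If $|h|\leq B$ on $D_R$, then
\[
|h(t)|\lesssim1+\log B+BR^{-s}\qquad\text{for all real }t\text{ with }|t|\leq R/2 .
\]
\end{lemma}

\begin{proof}
Put $\eta=8\sqrt MB/R\leq a$ and
\[
G(z)=(1-z^2/R^2)\exp\big(-4B(z-t)^2/R^2\big).
\]
Then $G(t)\geq3/4$, and $|G|\leq1$ on $[-R,R]$. On the circle $|z|=R$ we have $\Re(z-t)^2=|z-t|^2-2y^2\geq R^2/4-2R|y|$. Hence, by \eqref{circle},
\begin{equation}\label{G}
|G(z)|\leq\frac{2|y|}R\exp\big(-B+8B|y|/R\big)\qquad(|z|=R).
\end{equation}
Let $v$ be a unit vector, and let $Y$ solve \eqref{system} with parameter $t$ and $Y(x)=v$. By Lemma \ref{wkb}, $|Y|\lesssim\exp(CBR^{-s})$ on $[x-\eta,x+\eta]$. For $x'$ in this interval, define
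\begin{align*}
F_+(x')&=\frac1{2\pi i}\oint_{|z|=R}\frac{G(z)}{z-t}\,W\big(\Psi(x',z),Y(x')\big)\,\wt\Phi(\xi,z)\,dz,\\
F_-(x')&=\frac1{2\pi i}\oint_{|z|=R}\frac{G(z)}{z-t}\,W\big(Y(x'),\Phi(x',z)\big)\,\wt\Psi(\xi,z)\,dz .
\end{align*}
Possible poles at $\pm R$ are cancelled by $G$. By \eqref{P} and Cauchy's formula,
\[
F_+(x')+F_-(x')=G(t)P(\xi,x';t)Y(x')=G(t)P(\xi,x;t)v .
\]
Taking $x'=x-\eta$, we obtain
\begin{equation}\label{three}
G(t)P(t)v=F_+(x+\eta)+F_-(x-\eta)-\int_{x-\eta}^{x+\eta}F_+'(x')\,dx' .
\end{equation}

We bound the three terms. On the circle, the assumption on $h$ gives $|\wt\Phi(\xi,z)|\lesssim e^B|\Phi(x,z)|$. With Lemma \ref{wkb} and \eqref{product}, this yields
\[
|\Psi(x+\eta,z)|\,|\wt\Phi(\xi,z)|\lesssim\frac R{|y|}\exp\big(B-8B|y|/R+CBR^{-s}\big).
\]
The same bound holds for $|\Phi(x-\eta,z)|\,|\wt\Psi(\xi,z)|$, if we use $|\Phi(x,z)|\lesssim e^B|\wt\Phi(\xi,z)|$ and \eqref{product} for $\wt\rho$. In view of \eqref{G}, the first two terms in \eqref{three} are $O(\exp(CBR^{-s}))$.

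When we differentiate $F_+$, identity \eqref{wronskian} cancels the factor $z-t$. Only the poles of $\Psi$ remain, so that
\[
F_+'(x')=-\sum_{|z_j|<R}\frac{G(z_j)}{\alpha_j}\,\big(\Phi(x',z_j)^TH(x')Y(x')\big)\,\wt\Phi(\xi,z_j).
\]
The numbers $z_j$ and $\alpha_j$ in this sum are common to the two strings. The Cauchy--Schwarz inequality and \eqref{weyl}, applied to each string, give $|F_+'(x')|\lesssim R|Y(x')|$. Since $\eta R\lesssim B$, we get $\|P(t)\|\lesssim B\exp(CBR^{-s})$. The lemma follows from \eqref{Ph}.
\end{proof}

We now run an iteration of Campanato's type, from high to low frequencies.

\begin{lemma}\label{iteration}
There exist $\xi\in I'$ and $r\asymp r_N$, with $2r\leq\Omega$, such that $|h(\xi,x;z)|\lesssim1$ on $D_{2r}$.
\end{lemma}

\begin{proof}
For $s\geq1/2$ this is Lemma \ref{start}. Suppose $s<1/2$, and put
\[
\beta=\Omega^{-2-2s},\qquad R_n=16^{-n}\Omega/2,\qquad\gamma_n=(\beta R_n^3)^{-1/2}+R_n^{-s}.
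\]
Let $n_*$ be the first $n$ such that $\beta R_n^3<1$. For large $N$ we have $n_*\geq1$, $R_{n_*}\asymp r_N$ and $\sum_{n<n_*}\gamma_n\lesssim1$. We construct, for $n\leq n_*$, points $\xi_n\in I'$ and numbers $A_n\in\R$, $\delta_n\geq0$ such that $h_n=h(\xi_n,x;\cdot)$ satisfies
\begin{equation}\label{hyp}
|h_n(z)-A_n\Im z^3|\leq\delta_nR_n^3\qquad(z\in D_{R_n}),
\end{equation}
and such that $V_n=\beta+|A_n|+32\delta_n$ obeys
\begin{equation}\label{rec}
V_{n+1}\leq(1+C\gamma_n)V_n,\qquad|\xi_{n+1}-\xi_n|\leq CV_nR_n^2 .
\end{equation}
Lemma \ref{start} provides $\xi_0$, with $A_0=0$ and $\delta_0=C\beta$.

Suppose that the construction has reached $n<n_*$. By \eqref{rec}, $V_k\lesssim\beta$ for $k\leq n$, with a constant independent of $n$. Hence $\sum_{k\leq n}V_kR_k^2\lesssim\Omega^{-2s}$. For large $N$ it follows that $\xi_n\in[2a',1-2a']$, and that Lemma \ref{key} applies with $R=R_n$ and $B=V_nR_n^3\geq\beta R_n^3\geq1$. Since $1+\log B\leq2\sqrt B$, we get
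\[
|h_n(t)|\lesssim\gamma_nB\qquad(t\in\R,\ |t|\leq R_n/2).
\]
Let $f$ be the bounded harmonic function on $D_{R_n/2}$ which equals $h_n-A_n\Im z^3$ on the arc and $0$ on the diameter. By the maximum principle,
\[
|f|\leq\delta_nR_n^3,\qquad|h_n-A_n\Im z^3-f|\lesssim\gamma_nB .
\]
The function $f$ extends to the full disc by odd reflection, and $f(-\bar z)=f(z)$. Consequently
\[
f(z)=\sum_{k\text{ odd}}f_k\Im z^k,\qquad|f_k|\leq2\delta_nR_n^3(2/R_n)^k .
\]
In particular $|f_1|\leq4\delta_nR_n^2$ and $|f_3|\leq16\delta_n$. On $D_{R_{n+1}}$, the terms with $k\geq5$ sum to at most $3\cdot8^{-5}\delta_nR_n^3\leq\frac12\delta_nR_{n+1}^3$ in absolute value.

We remove the linear term by moving the point $\xi$. Define $\xi_{n+1}$ by $\wt\tau(\xi_{n+1})=\wt\tau(\xi_n)-f_1$. As $|f_1|\lesssim\Omega^{-2s}$, this point lies in $I'$, and it satisfies the second part of \eqref{rec}. By \eqref{growth}, on $D_{R_n}$,
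\[
h_{n+1}=h_n-f_1\Im z+O(1+R_n^{1-s}|f_1|)=h_n-f_1\Im z+O(\gamma_nB).
\]
Thus \eqref{hyp} holds at step $n+1$ with
\[
A_{n+1}=A_n+f_3,\qquad\delta_{n+1}=\tfrac12\delta_n+C\gamma_nV_n .
\]
This gives the first part of \eqref{rec}. The constants in \eqref{rec} come only from Lemmas \ref{wkb} and \ref{key}, so the induction closes. At the last step, $|h_{n_*}|\leq V_{n_*}R_{n_*}^3\lesssim1$ on $D_{R_{n_*}}$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{upper}}

\begin{proof}
Take $\xi$ and $r$ from Lemma \ref{iteration}. By \eqref{Ph}, \eqref{circle} and the maximum principle, $(1-z^2/(4r^2))P(z)$ is $O(1)$ for $|z|\leq2r$. Hence $\|P\|\lesssim1$ for $|z|\leq r$. Cauchy's estimate and \eqref{taylor} give
\begin{equation}\label{close}
|\xi-x|\lesssim1/r .
\end{equation}
Put $e=(1,ic(x))^T$, $\wt e=(1,i\wt c(\xi))^T$ and $g(z)=W(\wt e,P(z)e)$.

Let $|z|=r$ and $y>0$. The distance from $e$ to the complex line spanned by $\Psi=\Psi(x,z)$ is $|W(e,\Psi)|/|\Psi|$. By \eqref{direction}, we can thus write $e=\lambda\Psi+O(r^{1-s}/y)$ with $|\lambda\Psi|\lesssim1$. Then $Pe=\lambda\wt\Psi+O(r^{1-s}/y)$ and $|\lambda\wt\Psi|\lesssim1$. Using \eqref{direction} for $\wt\rho$, we find
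\[
|g(z)|\lesssim r^{1-s}/|y| .
\]
For $y<0$ the same argument applies to $\Phi$, since $|W(e,\Phi(x,z))|=|W(\bar e,\Phi(x,\bar z))|$. By \eqref{circle}, $(1-z^2/r^2)g(z)$ is $O(r^{-s})$ on the whole circle $|z|=r$. Therefore
\[
|g(0)|\lesssim r^{-s},\qquad|g'(0)|\lesssim r^{-1-s}.
\]
On the other hand, \eqref{taylor} gives
\[
g(0)=i\big(c(x)-\wt c(\xi)\big),\qquad g'(0)=\mu(x)-\wt\mu(\xi)+\kappa+c(x)\wt c(\xi)(\xi-x).
\]
The first formula, \eqref{close} and the H\"older continuity of $\wt\rho$ show that $|\rho(x)-\wt\rho(x)|\lesssim r^{-s}$. They also show that $\wt\mu(\xi)-\wt\mu(x)=c(x)\wt c(\xi)(\xi-x)+O(r^{-1-s})$. The second formula then yields $|\mu(x)-\wt\mu(x)+\kappa|\lesssim r^{-1-s}$. Since $\kappa$ does not depend on $x\in I$, both bounds of the theorem follow.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

We first show that many norming constants can be changed at once without leaving the H\"older class. The algebra is the classical finite rank transformation of Gelfand and Levitan \cite{GL}, in the form used for canonical systems by Sakhnovich \cite{Sa}. We include it because the estimates are read off the formulas. Here $\|\cdot\|_{C^s}$ is the sum of the uniform norm and the H\"older seminorm on $[0,1]$.

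\begin{lemma}\label{iso}
There are absolute constants $C_0$ and $\sigma_0>0$ with the following property. Let $\|\rho-1\|_{C^s}\leq1/2$, $R\geq1$ and $0<\sigma\leq\sigma_0$. Let $(\ep_j)_{j\geq1}$ be real numbers such that
\[
|\ep_j|\leq\sigma R^{-s}(z_j/R)^2\quad\text{if }z_j\leq R,\qquad\ep_j=0\quad\text{if }z_j>R .
\]
Then there is a density $\wh\rho$ on $[0,1]$ with $\wh z_j=z_j$ and $\wh\nu_j=(1+\ep_j)\nu_j$ for all $j$. It satisfies
\[
\|\wh\rho-1\|_{C^s}\leq C_0(\|\rho-1\|_{C^s}+\sigma),\qquad\|\wh\rho-\rho\|_\infty\leq C_0R^{-s},
\]
and, uniformly in $x$,
\begin{equation}\label{linear}
\wh\rho(x)=\rho(x)\Big(1+4\sum_{j\geq1}\ep_j\frac{u_j(x)u_j'(x)}{z_j^2}\Big)+O(R^{-s-s^2}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Construction.} We use the indices $j\in\mathbb Z$ with $0<|z_j|\leq R$, and put $\ep_{-j}=\ep_j$. Let $\Pi(x)$ be the matrix with columns $\alpha_j^{-1/2}\Phi(x,z_j)$, and let $\pi_1^T,\pi_2^T$ be its two rows. Set
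\[
Z=\operatorname{diag}(z_j),\quad\mathcal E=\operatorname{diag}(\ep_j),\quad K(x)=\int_0^x\Pi^TH\Pi,\quad k(x,z)=\int_0^x\Pi^TH\Phi(\cdot,z).
\]
We have $0\leq K\leq K(1)=\mathrm{Id}$, so $A=\mathcal E(\mathrm{Id}+K\mathcal E)^{-1}$ is well defined and symmetric. By \eqref{wronskian}, $ZK-KZ=\Pi^TJ\Pi$ and $(Z-z)k=\Pi^TJ\Phi$. Moreover
\[
\Pi'=JH\Pi Z,\qquad A'=-A\Pi^TH\Pi A,\qquad AZ-ZA=A\Pi^TJ\Pi A .
\]
The last two identities follow from $A=(\mathcal E^{-1}+K)^{-1}$ if $\mathcal E$ is invertible, and by continuity otherwise.

Put $U=\Phi-\Pi Ak$ and $\Gamma=\Pi A\Pi^T$. The identities above give $ZAk=zAk+A\Pi^TJU$, and then
\[
U'=zJH\Phi-JH\Pi ZAk-\Gamma HU=zJHU-(JH\Gamma J+\Gamma H)U .
\]
The permutation $j\mapsto-j$ preserves $A$ and $\pi_2$, and changes the sign of $\pi_1$. Hence $\Gamma$ is diagonal, and
\[
U'=zJHU+\operatorname{diag}(-q,q)\,U,\qquad q=\rho\Gamma_{11}-\Gamma_{22}.
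\]
Differentiation also shows that
\begin{equation}\label{norm}
\int_0^xU^THU=\int_0^x\Phi^TH\Phi-k^TAk .
\end{equation}
At $z=0$ we have $k=Z^{-1}\pi_1$ and $U=(0,d)^T$, where $d'=qd$ and $d(0)=1$. So $d>0$, and
\begin{equation}\label{dX}
d=1-\pi_2^TAZ^{-1}\pi_1,\qquad X(x):=\int_0^xd^2=x-\pi_1^TZ^{-1}AZ^{-1}\pi_1 .
\end{equation}
Since $\pi_1(1)=0$, the map $X$ is a diffeomorphism of $[0,1]$. Define
\[
\wh\rho(X(x))=\rho(x)\,d(x)^{-4}.
\]
In the variable $X$, the vector $(dU_1,U_2/d)^T$ solves \eqref{system} for $\wh\rho$ and starts at $(0,1)^T$. It is therefore $\wh\Phi$. As $U_1(1,z)=\Phi_1(1,z)$, the eigenvalues are unchanged. Finally $\wh\alpha_j=\int_0^1U^THU$ at $z=z_j$, which equals $\alpha_j/(1+\ep_j)$ by \eqref{norm} and orthogonality. Thus $\wh\nu_j=(1+\ep_j)\nu_j$.

\emph{Estimates.} Put $\delta=\sigma R^{-s}$ and write $\mathcal E=D\Sigma D$, where $D=|\mathcal E|^{1/2}$ and $\Sigma$ is diagonal with entries $\pm1$. Then, in operator norm,
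\[
A=D\Sigma(\mathrm{Id}+DKD\Sigma)^{-1}D=D\big(\Sigma+O(\delta)\big)D .
\]
The constant in \eqref{weyl} is absolute here, because $1/2\leq\rho\leq3/2$. That inequality and the assumption on $\ep_j$ give
\[
|D\pi_1|^2+|D\pi_2|^2\lesssim\delta R,\qquad|DZ^{-1}\pi_1|^2\lesssim\delta/R .
\]
We deduce from \eqref{dX} and $d'=qd$ that
\[
|d-1|\lesssim\delta,\qquad|d'|\lesssim\delta R,\qquad|X(x)-x|\lesssim\delta/R,
\]
and that
\[
d=1-\pi_2^T\mathcal EZ^{-1}\pi_1+O(\delta^2)=1-\sum_{j\geq1}\ep_j\frac{u_ju_j'}{z_j^2}+O(\delta^2).
\]
The first two bounds imply $\|d-1\|_{C^s}\lesssim\sigma$. For small $\sigma_0$ we have $1/2\leq X'\leq2$, and the bound on $\|\wh\rho-1\|_{C^s}$ follows. Lastly $|\wh\rho(x)-\wh\rho(X(x))|\lesssim(\delta/R)^s\leq R^{-s-s^2}$, which gives the two remaining estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
It suffices to find a pair with the required spectral data and with $|\rho(x_0)-\wt\rho(x_0)|\gtrsim r_N^{-s}$ at a point $x_0=1/2+o(1)$. By H\"older continuity, $\rho-\wt\rho$ then keeps its sign and this order of size on an interval of length $\gtrsim1/r_N$, which gives the second bound. All the densities below are at distance $O(\sigma)$ from $1$ in $C^s$. We fix $\sigma>0$, depending only on $M$, so small that they belong to $\Hs(M)$ and that each use of Lemma \ref{iso} is allowed.

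\medskip
\noindent$\bullet$ \emph{Case $s\geq1/2$.} Take $\rho=1$, so that $z_j=\pi j$ and $u_ju_j'/z_j^2=\sin(2\pi jx)/(\pi j)$. Apply Lemma \ref{iso} with $R=2\pi N$, with $\ep_j=(-1)^j\sigma R^{-s}/4$ for $N<j\leq2N$, and with $\ep_j=0$ otherwise. At $x_0=1/2+1/(8N)$ we have $(-1)^j\sin(2\pi jx_0)\geq1/\sqrt2$ for $N<j\leq 2N$. Hence \eqref{linear} gives $\wh\rho(x_0)-1\gtrsim N^{-s}$.

\medskip
\noindent$\bullet$ \emph{Case $s<1/2$.} We start from a string with a periodic section, and from its mirror image.

\emph{One period.} Let $p(t)=\cos2\pi t-\cos4\pi t$. This function has mean zero, vanishes at the integers, and is symmetric about $1/2$. For $|\ep|\leq1/4$, let $Q$ be the matrix $T(1,\zeta)$ for the density $\varrho=1+\ep p$. By symmetry $Q_{11}=Q_{22}$. The Picard series gives
\[
\operatorname{tr}Q=2-\zeta^2+\zeta^4\iint_{0<t<t'<1}\varrho(t)\varrho(t')(t'-t)(1-t'+t)\,dt\,dt'+O(\zeta^6).
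\]
The function $t(1-t)$ has Fourier coefficients $-1/(2\pi^2k^2)$ for $k\neq0$. So the coefficient of $\ep^2\zeta^4$ is $-2\gamma$, with $\gamma=5/(64\pi^2)$. The derivative of $\operatorname{tr}Q$ in $\ep$ at $\ep=0$ is $-\zeta\sin\zeta\int_0^1p=0$. Since $Q$ is entire in $(\ep,\zeta)$, we conclude that $Q_{11}=\cos\zeta-\gamma\ep^2\zeta^4+O(\ep^2\zeta^6)$. Thus there is an absolute constant $\zeta_0\in(0,1)$ such that, for $0<\zeta\leq\zeta_0$,
\[
Q_{11}=\cos\theta,\qquad\theta=\zeta+\gamma\ep^2\zeta^3(1+O(\zeta^2)).
\]
The functions $Q_{12}/\zeta$ and $-Q_{21}/\zeta$ are entire in $(\ep,\zeta^2)$. They equal $1$ at $\zeta=0$, and they coincide at $\ep=0$. Their ratio is therefore $1+O(\ep\zeta^2)$. As $\det Q=1$, the matrix $Q$ is conjugate to the rotation $e^{\theta J}$ by a diagonal matrix $\mathrm{Id}+O(\ep\zeta^2)$. Hence
\begin{equation}\label{powers}
Q^k=e^{k\theta J}+O(\ep\zeta^2)\qquad\text{uniformly in }k\geq0 .
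\end{equation}

\emph{The two strings.} Put $n=\lceil2N/\zeta_0\rceil$, $\ell=1/(3n)$ and $\ep=\sigma\ell^s$. Define
\[
\rho_+(x)=1+\ep\,p(x/\ell)\mathbf 1_{[0,1/3]}(x),\qquad\rho_-(x)=\rho_+(1-x).
\]
These strings have the same eigenvalues, and $\ell z_N\leq\zeta_0$. Let $\Phi$, $\alpha_j$ and $u_j$ refer to $\rho_+$. The normalized eigenfunctions of $\rho_-$ are $u_j(1-x)$. For $0<z\leq z_N$, we apply \eqref{powers} with $\zeta=\ell z$. It gives $|\Phi|=1+O(\ep)$ at the points $k\ell$, and hence on $[0,1]$. For $x\geq1/3$ it gives
\begin{equation}\label{wave}
\Phi(x,z)=\begin{pmatrix}\sin(zx+\Theta(z))\\ \cos(zx+\Theta(z))\end{pmatrix}+O(\ep\ell^2z^2),
\end{equation}
where
\[
\Theta(z)=n(\theta-\zeta)=\frac{\gamma\sigma^2}3\Big(\frac zR\Big)^3\big(1+O(\ell^2z^2)\big),\qquad R=\ell^{-(2+2s)/3}.
\]
Note that $R\asymp r_N=o(N)$.

We draw two consequences from \eqref{wave}. First, the norming constants $\nu_j^\pm$ of $\rho_\pm$ satisfy
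\begin{equation}\label{ratio}
\nu_j^-/\nu_j^+=|\Phi(1,z_j)|^2=1+O(\ep\ell^2z_j^2)\qquad(j\leq N).
\end{equation}
Secondly, for $j\leq N$ we have $\alpha_j=1+O(\ep)$ and $\sin(z_j+\Theta(z_j))=O(\ep)$. Therefore
\[
\frac{|u_ju_j'(1/2)|}{z_j}=|\sin(z_j+2\Theta(z_j))|+O(\ep)=|\sin\Theta(z_j)|+O(\ep).
\]
For large $N$, this is $\gtrsim1$ whenever $R/2\leq z_j\leq R$. There are $\gtrsim R$ such indices, because $z_j=\pi j(1+O(\ep))$ by the min-max principle.

\emph{Separation of the densities.} Apply Lemma \ref{iso} to $\rho_+$ and to $\rho_-$, with the same numbers
\[
\ep_j=\sigma R^{-s}(z_j/R)^2\operatorname{sign}\big(u_ju_j'(1/2)\big)\qquad(z_j\leq R).
\]
The reflection changes the sign of $u_ju_j'(1/2)$. Hence \eqref{linear} gives
\[
\wh\rho_+(1/2)-\wh\rho_-(1/2)=8\sigma R^{-s-2}\sum_{0<z_j\leq R}|u_ju_j'(1/2)|+O(R^{-s-s^2})\gtrsim R^{-s}.
\]

\emph{Matching of the data.} The strings $\wh\rho_\pm$ are isospectral, and the ratios of their norming constants are still given by \eqref{ratio}. Put $\ep_j'=\nu_j^+/\nu_j^--1$ for $j\leq N$, and $\ep'_j=0$ for $j>N$. Since $\ell z_N\leq1$,
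\[
|\ep_j'|\leq C\sigma z_N^{-s}(z_j/z_N)^2,
\]
with an absolute constant $C$. We apply Lemma \ref{iso} to $\wh\rho_-$, with these numbers and with $z_N$ in place of $R$. The resulting density $\wt\rho$ has the same eigenvalues and the same first $N$ norming constants as $\rho=\wh\rho_+$. Moreover $\|\wt\rho-\wh\rho_-\|_\infty\lesssim N^{-s}=o(R^{-s})$. Thus $\rho(1/2)-\wt\rho(1/2)\gtrsim r_N^{-s}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} L.-E. Andersson. Inverse eigenvalue problems for a Sturm--Liouville equation in impedance form. \emph{In‑verse Problems}, 4:929--971, 1988.

\bibitem{Be} C. Bennewitz. A proof of the local Borg--Marchenko theorem. \emph{Comm. Math. Phys.}, 218:131--132, 2001.

\bibitem{CZ} C. Castro and E. Zuazua. Concentration and lack of observability of waves in highly heterogeneous media. \emph{Arch. Ration. Mech. Anal.}, 164:39--72, 2002.

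\bibitem{CM} C. F. Coleman and J. R. McLaughlin. Solution of the inverse spectral problem for an impedance with integrable derivative, I and II. \emph{Comm. Pure Appl. Math.}, 46:145--184 and 185--212, 1993.

\bibitem{CDS} F. Colombini, E. De Giorgi, and S. Spagnolo. Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 6:511--559, 1979.

\bibitem{Do} Y. Domar. On the existence of a largest subharmonic minorant of a given function. \emph{Ark. Mat.}, 3:429--440, 1957.

\bibitem{DM} H. Dym and H. P. McKean. \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}. Academic Press, 1976.

\bibitem{GL} I. M. Gelfand and B. M. Levitan. On the determination of a differential equation from its spectral function. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 15:309--360, 1951.

\bibitem{Hr} R. O. Hryniv. Analyticity and uniform stability in the inverse singular Sturm--Liouville spectral problem. \emph{Inverse Problems}, 27:065011, 2011.

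\bibitem{MM} V. A. Marchenko and K. V. Maslov. Stability of the problem of recovering the Sturm--Liouville operator from the spectral function. \emph{Math. USSR Sb.}, 10:475--502, 1970.

\bibitem{MW} M. Marletta and R. Weikard. Weak stability for an inverse Sturm--Liouville problem with finite spectral data and complex potential. \emph{Inverse Problems}, 21:1275--1290, 2005.

\bibitem{Sa} A. L. Sakhnovich. Iterated B\"acklund--Darboux transform for canonical systems. \emph{J. Funct. Anal.}, 144:359--370, 1997.

\bibitem{SaSy} F. Santosa and W. W. Symes. A dispersive effective medium for wave propagation in periodic composites. \emph{SIAM J. Appl. Math.}, 51:984--1005, 1991.

\bibitem{SS1} A. M. Savchuk and A. A. Shkalikov. Inverse problems for Sturm--Liouville operators with potentials in Sobolev spaces: uniform stability. \emph{Funct. Anal. Appl.}, 44:270--285, 2010.

\bibitem{SS2} A. M. Savchuk and A. A. Shkalikov. Recovering a potential of the Sturm--Liouville problem from finite sets of spectral data. \emph{Amer. Math. Soc. Transl. Ser. 2}, 233:211--224, 2014.

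\bibitem{Yu} V. A. Yurko. \emph{Method of Spectral Mappings in the Inverse Problem Theory}. VSP, 2002.

\end{thebibliography}
\end{document}
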